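# A short proof of the Sahu–Seiß–Srinivasan theorem on iterated integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahu, Seiß and Srinivasan characterized the Picard–Vessiot extensions with unipotent Galois group by generalized iterated integrals, and those with commutative unipotent group by iterated integrals. Their proof uses two structure theorems for Picard–Vessiot rings and the cyclic vector theorem. We give a short proof that uses none of these. Its only input from Galois theory is that the fixed field of the Galois group is the base field. An independent last section treats their extension of Liouville's theorem without Galois theory.

## 1. Introduction

Let $F$ be a differential field of characteristic zero with algebraically closed field of constants $C$. Let $E$ be a Picard–Vessiot extension of $F$ for a monic operator $\mathcal L\in F[\partial]$ of order $n\ge1$. Thus $E$ has constants $C$, the solution space $V\subset E$ of $\mathcal L$ has dimension $n$ over $C$, and $E=F\langle V\rangle$. Here $F\langle S\rangle$ is the differential field generated by $F$ and $S$.

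The differential Galois group $G$ commutes with the action of $F[\partial]$ on $E$. Restriction to $V$ makes it an algebraic subgroup of $\mathrm{GL}(V)$. It is *unipotent* if $\sigma-1$ is nilpotent on $V$ for every $\sigma\in G$.

We follow the definitions of [SSS]. The *Picard–Vessiot ring* $T$ is the set of elements of $E$ killed by some nonzero operator in $F[\partial]$. For $\mathbf f=(f_1,\dots,f_l)\in(F^*)^l$ put
$$\mathcal L_{\mathbf f}=f_1\partial f_2\partial\cdots f_l\partial .$$
An element $\eta\in E$ is a *generalized iterated integral* if some $\mathcal L_{\mathbf f}$ kills it. It is an *iterated integral* if $\eta^{(m)}\in F$ for some $m\ge 1$.

**Theorem A** ([SSS, Theorem 1.1]). *Suppose that $x\in F$ satisfies $x'=1$.*

**(i)** *The following are equivalent.*

- **(a)** *$G$ is unipotent.*
- **(b)** *$T$ is the set of generalized iterated integrals in $E$.*
- **(c)** *$E=F\langle\eta\rangle$ for a generalized iterated integral $\eta$.*
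- **(c′)** *$E$ is a Picard–Vessiot extension of $F$ for some $\mathcal L_{\mathbf g}$.*
- **(d)** *$\mathcal L=\mathcal L_{\mathbf f}f_{n+1}$ for some $\mathbf f\in(F^*)^n$ and $f_{n+1}\in F^*$.*

*For every factorization as in* (d), *the space $V$ has a basis*
$$v_1=\frac1{f_{n+1}},\qquad v_k=\frac1{f_{n+1}}\int\frac1{f_n}\int\cdots\int\frac1{f_{n+2-k}}\quad(2\le k\le n),\tag{1}$$
*where the integrals are nested and denote suitable antiderivatives in $E$.*

**(ii)** *$E=F\langle\eta\rangle$ for an iterated integral $\eta$ if and only if $G$ is commutative and unipotent.*

In [SSS], condition (c′) is stated as part of (c).

### Previous work

Roques and Singer [RS] proved that a Picard–Vessiot extension generated by an iterated integral has unipotent group. The proof of Theorem A in [SSS] imports the cyclic vector theorem and the following two structure theorems, quoted there from [Ma, Propositions 6.7, 6.8] and [KRS, Theorem 4.4].

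- **(S1)** $G$ is unipotent if and only if $E$ is obtained by successively adjoining antiderivatives. In that case $T=F[y_1,\dots,y_s]$ with $y_i'\in F[y_1,\dots,y_{i-1}]$.
- **(S2)** $G$ is commutative and unipotent if and only if $T=F[y_1,\dots,y_s]$ with all $y_i'\in F$.

The only later simplifications I know are due to Sahu and Srinivasan [SS, §2]. They derive (a)⇒(b) by a short leading-monomial argument, which still starts from (S1). They also show explicitly that the field generated by an iterated integral is generated by antiderivatives of elements of $F$. This gives the "only if" half of (ii).

### What is new

The contribution is the proof. It neither cites nor reproves (S1) or the cyclic vector theorem, and it replaces the use of (S2) by a direct computation.

| Step | Earlier proofs | This proof |
|---|---|---|
| (a)⇒(b) and (c)⇒(a) | (S1), with induction on polynomials for (b) | a common denominator (Lemma 1), and the factorization already needed for (d) |
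| (b)⇒(c) | cyclic vector theorem | the explicit generator $\sum_i x^{(i-1)d}v_i$ |
| (ii), "if" | (S2) and two inductions | the logarithm of one matrix |

We use only three textbook facts, all of which are also used in [SSS].

- **(F1)** The kernel in $E$ of a nonzero operator of order $r$ has dimension at most $r$ over $C$ [PS, Lemma 1.10].
- **(F2)** The fixed field of the Galois group of a Picard–Vessiot extension is the base field [PS, Theorem 1.27].
- **(F3)** A group of unipotent automorphisms of a finite-dimensional $C$-vector space is upper unitriangular in some basis (Kolchin; see [Hu, §17.5]).

By (F2), $E^G=F$. For any $\eta\in E$, the field $E$ is also a Picard–Vessiot extension of $F\langle\eta\rangle$ for $\mathcal L$. So (F2) also gives:
$$\text{if only the identity of }G\text{ fixes }\eta,\text{ then }E=F\langle\eta\rangle.\tag{2}$$

Several devices below are borrowed. The recursion in Lemma 2 is the classical Frobenius–Pólya factorization [Po]. It is used in [SSS, Theorem 3.1], where the matrix $Y$ of §4 also occurs. Combining antiderivatives by powers of $x$ comes from [SSS, Theorem 2.3], and spacing the powers is Kronecker's substitution. Passing to an invariant denominator is a standard device of invariant theory.

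## 2. Two lemmas

**Lemma 1.** *Let $\sigma\in G$ and $\delta=\sigma-1$. Suppose that $E=F\langle S\rangle$ and that each element of $S$ is killed by a power of $\delta$. Then $\delta$ is nilpotent on every finite-dimensional $\sigma$-stable $C$-subspace $W\subset E$.*

*Proof.* Let $N\subset E$ be the set of elements killed by a power of $\delta$. It is an $F$-vector space, stable under $\sigma$ and $\partial$, and it contains $F$ and $S$. It is a ring, because
$$\delta^m(yz)=\sum_i\binom mi\,\delta^i(y)\,\sigma^i\delta^{m-i}(z).$$
Hence $E$ is the fraction field of $N$, and there is a nonzero $q\in N$ with $qW\subset N$.

Since $\sigma(q)W=\sigma(qW)\subset N$, we also have $\delta(q)W\subset N$. So we may replace $q$ by the last nonzero term of $q,\delta q,\delta^2q,\dots$ and assume $\sigma q=q$. Then, for $w\in W$ and large $m$, we have $q\,\delta^m w=\delta^m(qw)=0$. ∎

A *chain* is a sequence of operators
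$$P_0=a_0,\qquad P_k=a_k\,\partial\,P_{k-1}\quad(1\le k\le r),\qquad a_0,\dots,a_r\in F^*.$$
Thus $P_r=a_r\partial\cdots a_1\partial a_0$ has order $r$. The operators $\mathcal L_{\mathbf f}$ are the $P_r$ with $r\ge1$ and $a_0=1$.

**Lemma 2.** *Let $w_1,\dots,w_r$ be a basis of a $G$-stable $C$-subspace of $E$ in which $G$ is upper unitriangular. Then there is a chain with $P_r$ monic such that*
$$P_kw_1=\dots=P_kw_k=0\quad(k\le r),\qquad P_kw_{k+1}=1\quad(k<r).$$

*Proof.* We construct the $P_k$ in order. Put $Q=1$ if $k=0$, and $Q=\partial P_{k-1}$ otherwise. Then $Q$ has order $k$ and kills $w_1,\dots,w_k$. If $k<r$, each $\sigma w_{k+1}-w_{k+1}$ lies in the span of these elements, so $Qw_{k+1}$ is fixed by $G$. It is therefore in $F$ by (F2), and it is nonzero by (F1). Take $a_k=1/(Qw_{k+1})$. If $k=r$, choose $a_r$ to make $a_rQ$ monic. ∎

## 3. Proof of Theorem A(i)

We prove (a)⇒(b)⇒(c)⇒(a) and (a)⇒(d)⇒(c′)⇒(a).

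**(a)⇒(b).** Generalized iterated integrals lie in $T$ by definition. Conversely, let $y\in T$, and let $U\subset E$ be the kernel of a nonzero operator that kills $y$. The space $\partial U$ is finite-dimensional and $G$-stable. By Lemma 1 with $S=V$, every element of $G$ is unipotent on it. By (F3) and Lemma 2, some $a_r\partial\cdots a_1\partial a_0$ kills $\partial U$, and so kills $y'$. That is, $\mathcal L_{(a_r,\dots,a_0)}\,y=0$.

**(b)⇒(c).** Let $v_1,\dots,v_n$ be a basis of $V$. Since $x\notin C$, it is transcendental over $C$. The $C[x]$-module generated by $V$ is finitely generated and torsion-free, so it has a basis. Choose $d$ larger than the degrees of all coordinates of the $v_i$ in this basis. The sum
$$V+x^dV+\dots+x^{(n-1)d}V$$
is then direct, because the coordinates of different summands involve disjoint sets of powers of $x$. Put
$$\eta=\sum_{i=1}^n x^{(i-1)d}v_i .$$
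If $\sigma\eta=\eta$, directness gives $\sigma v_i=v_i$ for all $i$, so $\sigma=1$. By (2), $E=F\langle\eta\rangle$.

The element $\eta$ and all its derivatives lie in the $F$-span of the finitely many $v_i^{(j)}$ with $j<n$. They are therefore linearly dependent over $F$. So $\eta\in T$, and by (b) it is a generalized iterated integral.

**(a)⇒(d).** Apply (F3) and Lemma 2 to $V$. The operator $\mathcal L-P_n$ has order less than $n$ and kills $V$. By (F1), $\mathcal L=P_n$.

**(d)⇒(c′).** The solution space of $\mathcal L_{\mathbf f}$ in $E$ is $f_{n+1}V$. It has dimension $n$ and generates $E$.

**(c)⇒(a) and (c′)⇒(a).** In both cases $E=F\langle S\rangle$ for a set $S$ of generalized iterated integrals. Let $\sigma\in G$. For any chain and $k\geq1$,
$$P_ky=0\ \Longrightarrow\ P_{k-1}y\in C\ \Longrightarrow\ P_{k-1}(\sigma-1)y=0.$$
Since $P_0$ is injective, $P_ry=0$ implies $(\sigma-1)^ry=0$. So Lemma 1 applies to $S$, and shows that $\sigma-1$ is nilpotent on $V$.

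**The basis (1).** Given a factorization as in (d), form the chain with $a_k=f_{n+1-k}$, and let $V_k$ be the kernel of $P_k$ in $E$. Then $0=V_0\subset\dots\subset V_n=V$, and $P_{k-1}$ maps $V_k$ to $C$ with kernel $V_{k-1}$. As $\dim V=n$, all $n$ of these maps are onto. Choose $v_k\in V_k$ with $P_{k-1}v_k=1$. These elements form a basis of $V$, and the equations $P_{k-1}v_k=1$ are exactly the formulas (1). ∎

## 4. Proof of Theorem A(ii)

**Only if.** Let $E=F\langle\eta\rangle$ with $\eta^{(m)}\in F$. For $\sigma\in G$, the element $p_\sigma=\sigma\eta-\eta$ is killed by $\partial^m$. By (F1) it lies in the $C$-span of $1,x,\dots,x^{m-1}$, and hence in $F$. Therefore
$$\sigma\tau\eta=\eta+p_\sigma+p_\tau=\tau\sigma\eta,\qquad(\sigma-1)^2\eta=0 .$$
So $G$ is commutative, and it is unipotent by Lemma 1.

**If.** By (F3), choose a basis $v_1,\dots,v_n$ of $V$ in which each $\sigma\in G$ has an upper unitriangular matrix $M_\sigma$. Take the chain of Lemma 2 and put $Y=(P_{i-1}v_j)_{1\le i,j\le n}$. Then $Y$ is upper unitriangular and $\sigma(Y)=YM_\sigma$, where $\sigma$ acts on entries.

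We first modify $Y$ so that it commutes with every $M_\sigma$. Put $B_\sigma=YM_\sigma Y^{-1}$. Since $G$ is commutative,
$$\tau(B_\sigma)=YM_\tau M_\sigma M_\tau^{-1}Y^{-1}=B_\sigma\qquad(\tau\in G).$$
So $B_\sigma$ has entries in $F$. Choose an $F$-linear map $\pi:E\to F$ with $\pi(1)=1$, and let $X=\pi(Y)$, taken entrywise. This is an upper unitriangular matrix over $F$. Applying $\pi$ to $B_\sigma Y=YM_\sigma$ gives $B_\sigma X=XM_\sigma$. Hence the unitriangular matrix $Z=X^{-1}Y$ satisfies
$$\sigma(Z)=ZM_\sigma=X^{-1}B_\sigma Y=M_\sigma Z .$$

On unitriangular matrices, $\log A=\sum_{k=1}^{n-1}(-1)^{k-1}(A-1)^k/k$ is a polynomial in $A$ with rational coefficients. It is injective, with inverse $\exp$, and it turns products of commuting matrices into sums. Thus
$$\sigma(\log Z)-\log Z=\log M_\sigma .$$

List the entries of $\log Z$ as $t_0,\dots,t_{m-1}$, and put
$$\eta=t_0+t_1x+\dots+t_{m-1}x^{m-1}.$$
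Then $\sigma\eta-\eta$ is a polynomial in $C[x]$ of degree less than $m$, whose coefficients are the entries of $\log M_\sigma$. Its $m$-th derivative vanishes, so $\eta^{(m)}\in E^G=F$. The polynomial itself vanishes only when $\sigma=1$, so $E=F\langle\eta\rangle$ by (2). ∎

This completes the proof of Theorem A.

**Remark.** Part (i) holds without the hypothesis on $x$. Only (b)⇒(c) used $x$, and that argument works with any $x\in F\setminus C$. If $F=C$, replace that step by (b)⇒(a) and (d)⇒(c). The first follows from the proof of (c)⇒(a) with $S=V$. For the second, (d) gives $\mathcal L=\partial^n$, and then the element $v_n$ of (1) and its derivatives span $V$.

## 5. Supplement: repeated integration in finite terms

In [SSS, Theorems 1.2 and 4.4], Theorem A is applied to extend Liouville's theorem. This application also has a short direct proof, independent of the preceding sections.

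An *elementary extension* is a finite tower of algebraic, exponential and logarithmic adjunctions with no new constants. We use two classical facts.

- **Liouville's theorem** [Ro]. If $h\in F$ has an antiderivative in an elementary extension of $F$, then $h=v'+\sum c_iu_i'/u_i$ with $v\in F$, $u_i\in F^*$ and $c_i\in C$.
- A missing antiderivative can always be adjoined without creating new constants [PS, Example 1.18].

We write $\log u$ for an antiderivative of $u'/u$.

**Theorem B.** *Let $g\in F$ and $n\ge1$.*

**(i)** *Suppose that $x\in F$ satisfies $x'=1$. Then $g=\eta^{(n)}$ for some $\eta$ in an elementary extension of $F$ if and only if*
$$g=f^{(n)}+\sum_i\sum_{j=1}^n\binom nj\,p_i^{(n-j)}\Big(\frac{u_i'}{u_i}\Big)^{(j-1)}$$
*for some $f\in F$, $u_i\in F^*$ and $p_i\in C[x]$ of degree less than $n$.*

**(ii)** *Suppose that no element of $F$ has derivative $1$. If $g=\eta^{(n)}$ for some $\eta$ in an elementary extension of $F$, then*
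$$g=c+f^{(n)}+\sum_i c_i\Big(\frac{u_i'}{u_i}\Big)^{(n-1)}$$
*for some $f\in F$, $u_i\in F^*$ and $c,c_i\in C$. The converse holds if $c=0$, or if some elementary extension of $F$ contains an $x$ with $x'=1$.*

This corrects two points in the arXiv statement of [SSS, Theorem 1.2]. The binomial coefficients from Leibniz's rule are omitted there. Also, the converse in (ii) needs a proviso: it fails for $F=C$ and $g=1$, since $C$ has no proper elementary extension.

*Proof.* Suppose that $\eta^{(n)}=g$ and $x'=1$. As in [SS, Proposition 2.1] (compare [Ch, §2]), put
$$t_k=\sum_{j=0}^{n-1-k}\frac{(-x)^j}{j!}\,\eta^{(k+j)}\qquad(0\le k<n).$$
Telescoping and the binomial theorem give
$$t_k'=\frac{(-x)^{n-1-k}}{(n-1-k)!}\,g,\qquad \eta=\sum_{k=0}^{n-1}\frac{x^k}{k!}\,t_k.\tag{3}$$

(i) The formula says that $g=(f+\sum p_i\log u_i)^{(n)}$, which proves "if". Conversely, each $t_k$ lies in an elementary extension and has derivative in $F$. By Liouville's theorem, after adjoining finitely many logarithms, $t_k\in F+\sum_iC\log u_i$ for all $k$. By (3), $\eta$ has the form $f+\sum p_i\log u_i$ with $\deg p_i<n$.

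(ii) Let $\eta$ lie in the elementary extension $K$. Take $x$ with $x'=1$, adjoining it to $K$ if necessary. It is transcendental over $F$: differentiating a minimal relation $x^d+ax^{d-1}+\dots=0$ would give $(-a/d)'=1$. The field $K(x)$ is elementary over $F(x)$, so Liouville's theorem applied to $t_0'$ gives
$$\frac{(-x)^{n-1}}{(n-1)!}\,g=v'+\sum_i c_i\frac{r_i'}{r_i},\qquad v\in F(x),\ r_i\in F(x)^*.$$

Take polynomial parts with respect to $x$. This commutes with the derivation, which preserves both polynomials and proper fractions. Write $r_i$ as $u_i\in F^*$ times a quotient of monic polynomials. Differentiation lowers the degree of a monic polynomial, so $r_i'/r_i$ has polynomial part $u_i'/u_i$.

Put $w=\sum c_iu_i'/u_i$, and write the polynomial part of $v$ as $\sum_k h_k(-x)^k/k!$ with $h_k\in F$. Comparing coefficients gives, with Kronecker deltas,
$$h_{k+1}=h_k'+\delta_{k,0}\,w-\delta_{k,n-1}\,g\qquad(k\ge0).$$
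Hence $g=h_0^{(n)}+w^{(n-1)}-h_n$, and $h_n^{(j)}=h_{n+j}=0$ for large $j$. If $h_n$ were not constant, take the largest $j\ge1$ with $h_n^{(j)}\ne0$. Then $h_n^{(j-1)}/h_n^{(j)}\in F$ would have derivative $1$. So $h_n\in C$, as required.

For the converse, take $\eta=cx^n/n!+f+\sum c_i\log u_i$, omitting the first term if $c=0$. ∎
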